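# Compact Vacuum Universes with Prescribed Masses and Positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the existence and uniqueness problem for closed vacuum cosmologies built by the method of images. Given any $N\geq 3$ points on a 3-sphere and any $N$ positive numbers, there is exactly one set of conformally flat, time-symmetric vacuum data, bounded by $N$ reflecting throats, that has these points as its centres and these numbers as its quasi-local masses. No symmetry, smallness or separation is assumed. The proof rests on a convexity property of the growth rate of the images. We also correct the published convergence criterion for the 8-black-hole universe, and show that these compact geometries approach dust-filled initial data, including closed Friedmann data, as the number of throats diverges.

## 1. Introduction

Universes made of black holes allow the effects of inhomogeneity to be studied without averaging. The subject began with Lindquist and Wheeler [1], was developed through exact initial data on the 3-sphere [2], and is reviewed in [3]. In these data each black hole leads to an asymptotically flat "flange". Space therefore has infinite volume, and masses are read off in regions that no cosmological observer can reach.

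Clifton [4] adapted Misner's method of images [5] in order to remove the flanges. His main example is a compact universe obtained by reflecting repeatedly in eight equal, regularly placed spheres, whose radius was tuned numerically. This leaves open which compact universes the method can produce, and whether their masses and positions can be chosen.

Work on the flanged data has since treated continuum limits [6, 7], clusters [8], irregular packings [9] and moduli spaces [10]. Wormholes with sufficiently small necks can be added to initial data by gluing [11]. For compact conformally flat spaces, the theory of Kleinian groups supplies a test: a given set of spheres carries a vacuum geometry precisely when its limit set has dimension $1/2$ [12–14]. This is one transcendental condition on the spheres, and it does not say which masses occur. We know of no earlier result that prescribes the masses and positions in the compact problem.

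In this paper we show that both can be prescribed freely, and that they determine the geometry uniquely (Theorem 1). The new ingredient is that the logarithm of the growth rate of the images is convex along geodesics in the space of spheres (Lemma 3). This is an analogue of Kingman's convexity theorem for positive matrices [15], and it leads to a variational argument of the kind used for Minkowski's problem on polyhedra. We then obtain the continuum limit of the compact solutions (Theorem 2).

Section 2 sets up the initial data, and Section 3 the reflection operators. Section 4 defines the mass and position of a throat. Section 5 proves the convexity property. In Section 6 we prove the main theorem, construct wormholes and revisit the 8-black-hole universe. Section 7 treats the continuum limit, and Section 8 contains a discussion. We set $G=c=1$.

## 2. Time-Symmetric Cosmological Solutions

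On a time-symmetric slice the vacuum constraints say only that the scalar curvature vanishes. For $dl^2=\psi^4d\sigma^2$, where $d\sigma^2$ is the unit 3-sphere, this becomes

$$\nabla^2\psi=\tfrac34\psi . \tag{1}$$

### 2.1 Sources and Möbius Maps

Let $|x-x'|=2\sin(\chi/2)$ be the chord between points at angular distance $\chi$. For sources $\alpha,\beta$ (measures or distributions) we write

$$U_\alpha(x)=\int\frac{d\alpha(x')}{|x-x'|},\qquad D(\alpha,\beta)=\int U_\beta\,d\alpha ,$$

so that $(\frac34-\nabla^2)U_\alpha=4\pi\alpha$. The flanged solutions come from point charges $q_i$ at positions $x_i$. Their proper masses are [4]

$$m_i=2q_i\sum_{j\ne i}\frac{q_j}{|x_i-x_j|}. \tag{2}$$

Represent $x\in S^3$ by the null vector $\xi(x)=(1,x)$ in five-dimensional Minkowski space, so that $|x-x'|^2=-2\,\xi\cdot\xi'$. An orthochronous Lorentz transformation $g$ acts as a Möbius map through $g\xi(x)=\omega_g(x)\,\xi(gx)$. We let it send a charge $q$ at $x$ to a charge $q\,\omega_g(x)^{-1/2}$ at $gx$. Then $D(g\alpha,g\beta)=D(\alpha,\beta)$, and $g$ is an isometry from $U_\alpha^4d\sigma^2$ to $U_{g\alpha}^4d\sigma^2$.

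We will also use stereographic coordinates $y$ with a pole $x_*$, for which $|x-x_*|=2(1+|y|^2)^{-1/2}$. When charges are multiplied by $\sqrt2/|x-x_*|$, both $U$ and $D$ take their Euclidean forms. In such a chart $\psi$ denotes the conformal factor relative to $|dy|^2$, which is harmonic.

### 2.2 Spheres and Throats

The closed ball of angular radius $a$ about $x$ is $B=\{n\cdot\xi\ge0\}$, where $n=(\cos a,x)/\sin a$. Balls are thus points of the de Sitter space $n\cdot n=1$, as in [9]. Reflection in $\partial B$ is

$$J\xi=\xi-2(n\cdot\xi)n,\qquad \omega_J=\frac{2-\sin^2a-2\cos a\cos\chi}{\sin^2a}, \tag{3}$$

where $\chi$ is the distance from $x$. This reproduces the reflection rule of [4].

Each unit future timelike vector $p\perp n$ defines an *adapted chart*. In it $B$ is the unit ball, the null ray $p+n$ is the origin, and the ray $p-n$ is infinity.

We call a configuration $\mathbf n=(n_1,\dots,n_N)$, with $N\ge3$, *admissible* if the closed balls $B_i$ are disjoint. Let $S_i=\partial B_i$, and let $\Omega$ be the compact region outside the balls. An *image universe* is an admissible configuration together with a smooth positive solution of (1) on $\Omega$ for which every $S_i$ is a minimal surface. We call the $S_i$ its throats.

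## 3. Reflection Operators

### 3.1 The Growth Rate of the Images

For sources supported in the interior of $B_i$, define $(\alpha,\beta)_i=D(\alpha,J_i\beta)$. In an adapted chart, expand the exterior potential of $\alpha$ in spherical harmonics as $\sum_\ell|y|^{-\ell-1}u_\ell$. The addition theorem for Legendre polynomials gives

$$(\alpha,\alpha)_i=\iint\frac{d\alpha(y)\,d\alpha(y')}{\sqrt{1-2y\cdot y'+|y|^2|y'|^2}}=\sum_{\ell\ge0}(2\ell+1)\langle u_\ell^2\rangle , \tag{4}$$

where $\langle\cdot\rangle$ is the mean over the unit 2-sphere. This is the well-known reflection positivity of the Coulomb kernel [16].

We identify sources that have the same potential on $S_i$, complete in the norm (4), and sum over $i$. The result is a Hilbert space $\mathcal H$, with inner product $(\cdot,\cdot)$.

For $\alpha=(\alpha_1,\dots,\alpha_N)$, put $\alpha_i^{\rm ext}=\sum_{j\ne i}\alpha_j$. Simultaneous reflection in all the spheres is the operator

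$$(T\alpha)_i=J_i\alpha_i^{\rm ext},\qquad (\alpha,T\beta)=\sum_{i\ne j}D(\alpha_i,\beta_j). \tag{5}$$

The second formula shows that $T$ is symmetric.

A source and its $J_i$-image have the same potential on $S_i$. On boundary values, $T$ therefore acts by solving the Dirichlet problem for (1) outside each $B_j$ and restricting the solutions to the other spheres. Its kernel is smooth, and is strictly positive between distinct spheres. So $T$ is compact, and since $N\geq3$ the kernel of $T^2$ is strictly positive everywhere.

Jentzsch's theorem [17] states that an integral operator with a continuous, strictly positive kernel on a compact space has a simple positive eigenvalue exceeding all others in modulus, and that only this eigenvalue has a positive eigenfunction. Applied to $T^2$, it gives $T$ a simple leading eigenvalue $\lambda(\mathbf n)>0$ with

$$\lambda=\max_\alpha\frac{(\alpha,T\alpha)}{(\alpha,\alpha)},\qquad 1+T/\lambda>0 . \tag{6}$$

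Being simple and isolated, $\lambda$ depends smoothly on $\mathbf n$ [18].

The leading eigenvector can be represented by a positive measure $\mu$. Indeed, the map $\mu\mapsto T\mu/|T\mu|$, where $|\cdot|$ denotes total charge, has a fixed point among the probability measures on $\bigcup B_i$ by the Schauder–Tychonoff theorem. Its potentials are positive, so

$$J_i\mu_i^{\rm ext}=\lambda\mu_i . \tag{7}$$

In particular, $\mu_i$ is supported in the interior of $B_i$.

### 3.2 When the Images Converge

The following is the criterion of [12–14] in the form we need.

**Lemma 1.** *An admissible configuration carries an image universe if and only if $\lambda=1$. In that case $\psi=U_\mu$, which is unique up to scale. For any non-zero positive source $\alpha$, the total charge of $T^k\alpha$ is comparable to $\lambda^k$ as $k\to\infty$.*

*Proof.* If $\lambda=1$, then (7) says that $\sum_j\mu_j$ is invariant under every $J_i$. So $J_i$ is an isometry of $U_\mu^4d\sigma^2$ near $S_i$, and $S_i$ is totally geodesic.

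Conversely, Green's formula writes a solution on $\Omega$ as $\sum_j u_j$, where $u_j$ solves (1) outside $B_j$. In a chart adapted to $B_i$, expand $u_i=\sum|y|^{-\ell-1}u_{i\ell}$ and $\sum_{j\ne i}u_j=\sum|y|^\ell w_\ell$. Minimality means $\partial_{|y|}\psi+\psi/2=0$ at $|y|=1$, which gives $u_{i\ell}=w_\ell$. The boundary values $u_i|_{S_i}=\psi/2$ are therefore a positive fixed point of $T$, and $\lambda=1$.

Finally, $\lambda^{-k}T^k\alpha\to\mu\,(\alpha,\mu)/(\mu,\mu)$ in $\mathcal H$, and $(\alpha,\mu)>0$. The total charge of a positive source in the balls is comparable to its potential at a fixed interior point of $\Omega$, which proves the last claim. ∎

**Lemma 2.** *If admissible configurations with $\lambda\le1$ converge in de Sitter space, then their limit is admissible.*

*Proof.* For disjoint balls $n_1+n_2$ is future timelike, as one sees by making them antipodal and equal. If it stays timelike in the limit, the limiting balls are disjoint. Otherwise $n_1\cdot n_2\to-1$. The limit of $J_1J_2$ is then a null rotation or the identity, so the entries of its $k$th power grow at most as $k^2$.

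For $\lambda\le1$, (7) gives the inequalities of measures

$$\mu_1\ge J_1\mu_3+J_1J_2\mu_1,\qquad \mu_3\ge J_3\mu_1 .$$

Hence $\mu_1\ge\sum_{k=0}^L(J_1J_2)^kJ_1J_3\mu_1$ for every $L$. Since $\omega_g\le C\|g\|$, taking total charges gives

$$1\ge c\sum_{k=0}^L\|(J_1J_2)^k\|^{-1/2},$$

with $c>0$ uniform along the sequence. Passing to the limit at fixed $L$ bounds the partial sums of the harmonic series, which is impossible. ∎

## 4. Interpretation of Mass and Position

### 4.1 Curvature Flux

A throat has no flange in which to measure its mass. Instead, for a conformal Killing field $X$ and a closed surface with outward normal $\nu$, consider

$$Q(X)=-\frac1{8\pi}\oint {\rm Ric}(X,\nu)\,dA . \tag{8}$$

The Ricci tensor of the slice is trace-free and divergence-free, so $Q$ is unchanged when the surface is deformed through vacuum. Fluxes of this kind underlie Penrose's quasi-local mass [19] on conformally flat time-symmetric slices, as studied by Tod [20] and Beig [21]. We derive here the properties that we use.

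Write $\psi=u+w$, where $u=U_\alpha$ comes from the enclosed sources and $w=U_\beta$ from the rest. In a flat chart the integrand is $X^ae^b\,dS$ contracted with

$$-2\psi\,\partial_a\partial_b\psi+6\,\partial_a\psi\,\partial_b\psi-2|\partial\psi|^2\delta_{ab},$$

where $e$ is the Euclidean unit normal. The terms quadratic in $u$ give no flux, because $u^4d\sigma^2$ is regular and scalar-flat outside the surface. The terms quadratic in $w$ give none, because $w^4d\sigma^2$ is regular and scalar-flat inside it.

The cross term is conserved by polarization and is linear in $\alpha$, so it suffices to take $u=1/\rho$, with $\rho=|y|$. Its contraction with $e^b$ is then

$$-4we_a\rho^{-3}-(2e_a\partial_\rho w+6\partial_aw)\rho^{-2}+O(\rho^{-1}).$$

On a shrinking sphere, the integral of this against $X^a$ tends to $-32\pi(X\cdot\partial w+\frac16w\,{\rm div}X)$. If $X$ is induced by the Lorentz generator $A$, we conclude that

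$$Q(X)=4\int\left(X\cdot\partial w+\tfrac16w\,{\rm div}X\right)d\alpha=4D(A\alpha,\beta). \tag{9}$$

In particular, a flanged black hole at $x_i$ with proper mass (2) satisfies

$$Q(X)=\tfrac13m_i\,{\rm div}X(x_i)\qquad\text{whenever }X(x_i)=0 . \tag{10}$$

### 4.2 The Mass and Centre of a Throat

For $v\perp n_i$, let $A_v\xi=(n_i\cdot\xi)v-(v\cdot\xi)n_i$. This generator anticommutes with $J_i$. Every generator is antisymmetric with respect to $D$, so $A_v$ is symmetric with respect to $(\cdot,\cdot)_i$. Generators that commute with $J_i$ are antisymmetric with respect to $(\cdot,\cdot)_i$.

For any admissible configuration, define a vector $P_i\perp n_i$ by

$$P_i\cdot v=4(A_v\mu_i,\mu_i)_i . \tag{11}$$

If $v=p$ is a unit future timelike vector, then $e^{\tau A_p}$ is the map $y\mapsto e^{-\tau}y$ of the chart adapted to $p$. It multiplies the $\ell$th multipole by $e^{-(\ell+1/2)\tau}$, and so

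$$-P_i\cdot p=2\sum_\ell(2\ell+1)^2\langle u_{i\ell}^2\rangle\ \ge\ 2(\mu_i,\mu_i)_i>0 . \tag{12}$$

This lower bound is independent of $p$. Hence $P_i$ is future timelike.

In an image universe $J_i\mu_i=\mu_i^{\rm ext}$. By (9), $P_i\cdot v$ is then the flux of $A_v$ through $S_i$, and generators commuting with $J_i$ have no flux. We define:

1. The *mass* of the throat is $m_i=\sqrt{-P_i\cdot P_i}$.
2. The *centre* of the throat is the point $x_i\in B_i$ given by the null ray $P_i/m_i+n_i$.

Both definitions are Möbius covariant. In the chart adapted to $P_i/m_i$, the dilation has flux $m_i$, while rotations, translations and special conformal fields have none. A throat therefore obeys (10), exactly as a flanged black hole of proper mass $m_i$ at $x_i$ does.

Since $\psi=2u_i$ on $S_i$, (12) also gives

$$m_i=\min_p\ \tfrac12\left\langle\psi^2+4|\nabla_{S^2}\psi|^2\right\rangle .$$

The mass is thus fixed by the intrinsic geometry of the throat. The Sobolev inequality $\langle f^4\rangle^{1/2}\le\langle f^2+|\nabla f|^2\rangle$ on $S^2$ [22] shows that ${\rm Area}(S_i)\le16\pi m_i^2$. Inequalities of this type for Penrose's mass go back to Tod [20].

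## 5. Moving the Reflecting Spheres

The de Sitter geodesic through $n_i$ with velocity $v_i$ is $n_i(\tau)=e^{\tau A_i}n_i$, where $A_i=A_{v_i}$. It may be timelike, null or spacelike. We move all $N$ spheres along such geodesics at once, and write $A\mu=(A_1\mu_1,\dots,A_N\mu_N)$.

**Lemma 3.** *Let $\gamma=(A\mu,\mu)/(\mu,\mu)$ and $\eta=A\mu-\gamma\mu$. At any admissible configuration,*

$$(\log\lambda)'=\frac{\sum_iP_i\cdot v_i}{2(\mu,\mu)},\qquad (\log\lambda)''\ge\frac{2\,(\eta,(1+T/\lambda)\eta)}{(\mu,\mu)}\ \ge 0. \tag{13}$$

*Proof.* Carry each source along with its sphere, by setting $\mu_i(\tau)=e^{\tau A_i}\mu_i$. Möbius invariance of $D$ means that the norm of $\mu_i(\tau)$, taken with respect to the moved sphere, is constant. By (5) and (6),

$$\lambda(\tau)\ge h(\tau)\equiv\frac1{(\mu,\mu)}\sum_{i\ne j}D\left(e^{\tau A_i}\mu_i,e^{\tau A_j}\mu_j\right),$$

with equality at $\tau=0$. So $\log\lambda$ and $\log h$ have the same first derivative there, and $(\log\lambda)''\ge(\log h)''$.

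Using $T\mu=\lambda\mu$ and the symmetry of $A$, we find

$$h'(0)=2\lambda\gamma,\qquad h''(0)=\frac{2\lambda(A\mu,A\mu)+2(A\mu,TA\mu)}{(\mu,\mu)} .$$

The first formula in (13) now follows from (11). For the second, substitute $A\mu=\gamma\mu+\eta$, with $(\eta,\mu)=0$, into $h''/\lambda-4\gamma^2$. The terms in $\gamma^2$ cancel, and the remainder is non-negative by (6). ∎

Since the $P_i$ are future timelike, $d\lambda$ never vanishes. Moreover, $\lambda$ strictly decreases when the balls shrink along future timelike directions.

## 6. A Compact Vacuum Universe for Any Set of Masses

**Theorem 1.** *Let $x_1,\dots,x_N$ be distinct points of $S^3$, with $N\ge3$, and let $m_1,\dots,m_N$ be positive. There is exactly one image universe whose throats have centres $x_i$ and masses $m_i$. It depends smoothly on these data.*

The proof occupies Sections 6.1–6.3.

### 6.1 A Variational Principle

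Let $\mathcal C$ be the set of admissible configurations with $x_i$ in the interior of $B_i$ for each $i$. In the stereographic chart with pole $x_i$ we have $B_i=\{|y-c_i|\ge R_i\}$ and $n_i\cdot\xi(x_i)=1/R_i$. Define

$$F=\sum_im_i\log R_i,\qquad W=F+\kappa\log\lambda\quad(\kappa>0).$$

Let $p_i$ be the unit future timelike vector given by $R_i\,\xi(x_i)=n_i+p_i$. Increasing $\log R_i$ at fixed $c_i$ is the motion with velocity $p_i$. Along a general geodesic $\ddot n_i=-(v_i\cdot v_i)n_i$, and so

$$(\log R_i)'=-p_i\cdot v_i,\qquad(\log R_i)''=v_i\cdot v_i+(p_i\cdot v_i)^2=|v_i^\perp|^2 . \tag{14}$$

Here $v_i^\perp$ is the part of $v_i$ orthogonal to $p_i$, which is spacelike or zero.

Normalize $\mu$ by $2(\mu,\mu)=\kappa$. Then (13) and (14) give

$$W'=\sum_i(P_i-m_ip_i)\cdot v_i . \tag{15}$$

The universes we seek therefore correspond exactly to the pairs $(\mathbf n,\kappa)$ for which $\lambda=1$ and $\mathbf n$ is a critical point of $W$.

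We claim that $W''>0$ along every non-constant geodesic in $\mathcal C$. By (13) and (14), $W''\geq0$, and equality requires both $v_i=b_ip_i$ for some numbers $b_i$ and $A\mu=\gamma\mu$ in $\mathcal H$. In the charts adapted to the $p_i$, the second condition reads

$$-b_i(\ell+\tfrac12)u_{i\ell}=\gamma u_{i\ell}.$$

The monopoles are positive, so $b_i=-2\gamma$ for every $i$.

Suppose that $\gamma\ne0$. Then all higher multipoles vanish, and outside $B_i$ each $\mu_i$ has the potential of a single charge at $x_i$. By (7), the $N-1$ charges at $x_2,\dots,x_N$ have the same potential on $S_1$ as one charge at $J_1x_1$. These two potentials then agree in $B_1$, and hence everywhere by analyticity. This is impossible, since $N-1\ge2$. Thus $\gamma=0$ and all the $v_i$ vanish, which proves the claim.

### 6.2 Existence

We minimize $F$ on $\mathcal C\cap\{\lambda\le1\}$. This set is not empty, because (3) and (7) show that $\lambda\to0$ as balls centred on the $x_i$ shrink to points.

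In the $i$th chart, the region $|y-c_i|<R_i$ contains the other $N-1\ge2$ prescribed points. So $R_i$ is bounded below by a positive constant, and $c_i$ is bounded in terms of $R_i$. Along a minimizing sequence all the $R_i$ are therefore bounded above as well, and a subsequence converges in de Sitter space. By Lemma 2 its limit lies in $\mathcal C$, and it is a minimizer.

At the minimizer $\lambda=1$, since otherwise we could decrease $R_1$. As $d\lambda\ne0$, there is a Lagrange multiplier $\kappa$ with $m_ip_i=\kappa P_i/[2(\mu,\mu)]$. Both $p_i$ and $P_i$ are future-pointing, so $\kappa>0$. By (15) we have the required universe.

### 6.3 Uniqueness

Let $\mathbf n$ and $\mathbf n'$ be two solutions. We first join them by a geodesic in $\mathcal C$.

The quantity $(n_i+n_i')\cdot\xi$ is positive at $x_i$ and negative at the other prescribed points. So $n_i+n_i'$ is spacelike, which means that $n_i\cdot n_i'>-1$. There is thus a geodesic, depending continuously on its end points,

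$$n_i(\tau)=\frac{S((1-\tau)\theta)\,n_i+S(\tau\theta)\,n_i'}{S(\theta)},\qquad0\le\tau\le1 .$$

Here $S=\sin$ if $n_i\cdot n_i'=\cos\theta$ with $0<\theta<\pi$, and $S=\sinh$ if $n_i\cdot n_i'=\cosh\theta>1$. The interpolation is linear if $n_i\cdot n_i'=1$. The coefficients are non-negative, so $B_i(\tau)$ contains $x_i$ in its interior and lies in $B_i\cup B_i'$.

To see that the moving balls stay disjoint, multiply all the $R_i$ and $R_i'$ by $e^s$, with $s\ge0$, at fixed $c_i$ and $c_i'$. The new end points are admissible and have $\lambda\le1$. Consider the set of $s$ for which the whole connecting geodesic is admissible.

This set is open, and it contains all large $s$. For each $s$ in the set, Lemma 3 gives $\lambda\le1$ along the entire geodesic, so the set is also closed by Lemma 2. It therefore contains $s=0$.

Suppose now that $\mathbf n\ne\mathbf n'$, and form $W$ with the multiplier of $\mathbf n$. It is strictly convex along the geodesic and has zero derivative at $\mathbf n$. As $\lambda=1$ at both ends, $F(\mathbf n')>F(\mathbf n)$. Exchanging the two solutions gives the opposite inequality, a contradiction. Hence $\mathbf n=\mathbf n'$, and Lemma 1 and the masses then fix $\psi$.

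Finally, the Hessian of $W$ is positive definite and $d\lambda\neq0$. The implicit function theorem therefore applies to the equations $dW=0$, $\lambda=1$, and gives smooth dependence on the data. ∎

### 6.4 Wormholes

The metric extends across each $S_i$ with $J_i$ as an isometry. Two copies of $\Omega$ can therefore always be joined along their throats. This gives smooth vacuum data on the connected sum of $N-1$ copies of $S^2\times S^1$, with no flanges.

A single cosmological region is obtained as follows. Suppose that the points are grouped into pairs $(x_i,x_{i'})$. Suppose also that for each pair some Möbius map $g$ takes $x_i$ to $x_{i'}$ and preserves the set of points together with their masses. By uniqueness, $g$ is an isometry of the solution. Then $gJ_i$ carries a collar inside $S_i$ isometrically onto a collar outside $S_{i'}$, so identifying the two spheres creates a smooth wormhole.

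This applies to any two or more antipodal pairs, with an arbitrary mass for each pair. It also applies to any mirror-symmetric data with no point on the mirror. A wormhole is orientable when its map $g$ reverses orientation.

### 6.5 The 8-Black-Hole Universe

Take equal masses at the eight points used in [4]. By uniqueness the solution shares their symmetry, so its spheres are centred on these points and have a common radius $a_*$. For a general common radius $a<\pi/4$, the function $\lambda(a)$ is strictly increasing by Lemma 3. Thus $a_*$ is the only radius that gives a compact vacuum universe.

A unit charge at $x_i$ has squared norm

$$(\delta_{x_i},\delta_{x_i})_i=(-2\,\xi\cdot J_i\xi)^{-1/2}=R_i/2 , \tag{16}$$

and here $R_i=\cot(a/2)$. Each point has one antipode at chord $2$ and six neighbours at chord $\sqrt2$. Using eight unit charges in (6) gives $\lambda\ge(1+6\sqrt2)\tan(a/2)$, and so

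$$a_*\le2\arctan\frac1{1+6\sqrt2}\simeq0.2100769726 .$$

The value $0.2100769711$ found numerically in [4] lies about $1.5\times10^{-9}$ below this bound.

That paper also states that the iteration converges for every $a<0.220316$, and this must be corrected. By Lemma 1 the total charge decays geometrically to zero for $a<a_*$, and diverges geometrically for $a>a_*$. This accounts for the two curves in [4] that were seen to drift away from the tuned one.

## 7. The Continuum Limit

Let $r_i=\min_{j\ne i}|x_i-x_j|$ and $r=\max_i r_i$. Consider a sequence of data for which

$$r\to0,\qquad m_i\le Kr_i^3,\qquad\sum_im_i\delta_{x_i}\rightharpoonup\varrho\,dV_\sigma , \tag{17}$$

where $K$ is fixed and the limit has total mass $M>0$. Every bounded density $\varrho\geq0$ with positive total mass arises in this way. One can take a maximal $\delta$-separated set, and give each point the mass of its Voronoi cell plus $\delta^4$.

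**Theorem 2.** *Under (17), the universes of Theorem 1 satisfy*

$$\int_\Omega|\psi-\Psi|^6dV_\sigma\to0,\qquad{\rm Vol}(\Omega)\to\int_{S^3}\Psi^6dV_\sigma,\qquad\max_i\left|\frac{{\rm Area}(S_i)}{16\pi m_i^2}-1\right|\to0,$$

*where $\Psi$ is the unique positive continuous solution of*

$$(\tfrac34-\nabla^2)\Psi=2\pi\varrho/\Psi . \tag{18}$$

Equation (18) is the constraint for momentarily static dust with proper density $\varrho/\Psi^6$. For constant $\varrho$ it gives $\Psi^2=4M/3\pi$. This is the radius at maximum expansion of the closed Friedmann universe of mass $M$.

In the proof, positive constants $c$ and $C$ depend only on $K$ and $M$. The open balls of chord radius $r_j/2$ about the $x_j$ are disjoint. Comparing sums with integrals over these balls gives $\sum r_j^3\le C$ and

$$\sum_{j:\ r_j/2\le|x-x_j|<\delta}\frac{r_j^3}{|x-x_j|}\le C\delta^2\qquad\text{for all }x\text{ and }\delta . \tag{19}$$

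### 7.1 Locating the Throats

Minimize $F$ subject to $\lambda\le1$ and the extra constraints

$$|c_i|\le3/r_i,\qquad R_i\ge12/r_i .$$

These place $B_i$ within chord distance $8/(3R_i)<r_i/4$ of $x_i$. The configuration is therefore admissible, and in the $i$th chart the other balls lie in $|y|<3/r_i$. We will show that the extra constraints are inactive when $r$ is small.

A minimizer exists by compactness. Increasing all the $R_i$, while moving the $c_i$ slightly inwards, relaxes every constraint. The Kuhn–Tucker conditions therefore hold, with a multiplier $\kappa\ge0$ for $\log\lambda$.

Call $i$ *pinned* if $R_i=12/r_i$. Use charges $1/R_i$ at the $x_i$ in (6). By (16), and since chords are at most $2$,

$$1\ge\lambda\ge\sum_i R_i^{-1}-\max_i R_i^{-1}.$$

Hence $\sum R_i^{-1}\le2$, and the pinned indices carry total mass at most $24Kr^2$. For small $r$, the unpinned indices carry mass at least $M/2$. Stationarity in an unpinned $R_i$ then forces $\kappa>0$, and so $\lambda=1$. With $\mu$ normalized as in (15),

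$$E_i\equiv-P_i\cdot p_i\le m_i,\quad\text{with equality if }i\text{ is unpinned}.$$

In the $i$th chart put $z=y-c_i$, and let $\tilde\mu$ be $\mu_i^{\rm ext}$ with its Euclidean charges. The total charge of $\tilde\mu$ is $\sqrt2\,w_i$, where $w_i=U_{\mu_i^{\rm ext}}(x_i)$. We have

$$D_i\equiv D(\mu_i^{\rm ext},J_i\mu_i^{\rm ext})=\iint\frac{R_i\,d\tilde\mu\,d\tilde\mu'}{\sqrt{R_i^4-2R_i^2z\cdot z'+|z|^2|z'|^2}} . \tag{20}$$

Along a geodesic $J_i(\tau)=e^{2\tau A_i}J_i$. So (13) says that the derivative of $\log\lambda$ with respect to $n_i$ equals that of $D_i/(\mu,\mu)$ at fixed sources.

The $c_i$-gradient of the integrand in (20) is a positive multiple of

$$(c_i-y)(R_i^2-|z'|^2)+(c_i-y')(R_i^2-|z|^2).$$

When $|c_i|=3/r_i$, this has a positive component along $c_i$, contradicting the Kuhn–Tucker conditions. The constraint on $c_i$ is therefore inactive.

Put $\epsilon_i=1/(r_iR_i)\le1/12$, so that $|z|\le6\epsilon_iR_i\le R_i/2$. Expand (20) in Legendre polynomials. The terms are non-negative by (4). The first is $2w_i^2/R_i$, and the $\ell$th is at most $(6\epsilon_i)^{2\ell}$ times this. By (12), $E_i$ is the same sum with weights $2(2\ell+1)$.

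Also $D_i=\int U_{\mu_i^{\rm ext}}\,d\mu_i$, and $U_{\mu_i^{\rm ext}}\simeq w_i$ on $B_i$. Writing $q_i=|\mu_i|$, we obtain

$$E_i\simeq4w_i^2/R_i\simeq2q_iw_i . \tag{21}$$

Here $\simeq$ means that the ratio is $1+O(\epsilon_i)$ and lies between two absolute positive constants.

Let $q=\sum q_i$. From (19) and (21),

$$\sum_im_iw_i\le C\sum_jq_j\sum_{i\ne j}\frac{m_i}{|x_i-x_j|}\le Cq,\qquad\sum_{i\ {\rm unpinned}}\frac{m_i}{w_i}\le Cq .$$

The Cauchy–Schwarz inequality gives $M/2\le Cq$. Since $w_i\ge(q-q_i)/2$ and $q_i\le Cw_i$, it follows that $w_i\ge c$. Then (21) and $E_i\le m_i$ give

$$1/R_i\le Cr_i^3,\qquad q_i\le Cr_i^3,\qquad\epsilon_i\le Cr_i^2 . \tag{22}$$

For small $r$, no index is pinned. The minimizer is thus a critical point of $W$ with $\lambda=1$, so it is the universe of Theorem 1, and $E_i=m_i$.

### 7.2 Convergence to Dust

By (22), a subsequence of the measures $\sum_i\mu_i$ converges weakly to a non-zero measure $\mu_\infty$ of bounded density. Its potential $\Psi$ is continuous and positive.

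A point $x$ satisfies $|x-x_i|<r_i/2$ for at most one $i$. Omit that source, if there is one. The remaining potential converges to $\Psi(x)$ uniformly in $x$. Indeed, the kernel truncated at distance $\delta$ is continuous, and the error made by truncating is $O(\delta^2)$ by (19) and (22).

In particular $w_i-\Psi(x_i)\to0$ uniformly. Then (21) gives $\varrho\,dV_\sigma=2\Psi\mu_\infty$, which is (18).

If $\Psi_1$ and $\Psi_2$ both solve (18), subtract their equations and integrate against $\Psi_1-\Psi_2$. The left side is non-negative and the right side is non-positive, so $\Psi_1=\Psi_2$. The whole sequence therefore converges.

It remains to bound the omitted source. On $S_i$ we have $U_{\mu_i}=U_{\mu_i^{\rm ext}}\le C$. By the maximum principle,

$$U_{\mu_i}(x)\le \frac{C}{R_i|x-x_i|}\qquad\text{on }\Omega,$$

where also $|x-x_i|\ge c/R_i$. The omitted terms therefore contribute at most $C\sum R_i^{-3}\le Cr^6$ to $\int_\Omega|\psi-\Psi|^6dV_\sigma$. The round volume of the removed balls obeys the same bound. This proves the first two limits.

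Finally, $\psi\simeq2w_i$ on $S_i$, and the round area of $S_i$ is $\simeq16\pi/R_i^2$. By (21),

$${\rm Area}(S_i)\simeq16\pi(4w_i^2/R_i)^2\simeq16\pi m_i^2 ,$$

and $\epsilon_i\to0$ uniformly by (22). ∎

## 8. Discussion

The compact vacuum universes produced by the method of images are in one-to-one correspondence with sets of at least three weighted points on the 3-sphere. The example of [4] is a single member of this family. There is no restriction on the masses. By contrast, (2) forces each flanged black hole to be lighter than all the others combined.

The masses used here can be measured from within the cosmological region. By (9), the flux through a surface enclosing any group of throats is the sum of their individual fluxes. In that sum the interactions within the group cancel exactly, leaving only those with the rest of the universe. This is the mechanism found by Tod [20] for asymptotically flat data. It gives an exact counterpart of the cluster formula of [4], with no need for a small cluster or an enclosing horizon.

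Theorem 2 extends the continuum limits of [6, 7] to spaces without flanges. It shows that, under (17), the sum of the throat masses becomes the mass of the limiting dust, and that the total volume converges.

Our results concern initial data only. The quantities prescribed are quasi-local masses rather than areas, although the two agree in the limit of Section 7. We have not shown that the throats are always outermost horizons. Closing the space with one cosmological region, rather than two, uses the pairing symmetry of Section 6.4. Removing that assumption would require throats that are not reflection symmetric, for which the convexity argument would have to be replaced.
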